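\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PN}{P_{n,d}}
\newcommand{\CP}{C_{\mathrm P}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\T}{\mathsf T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\title{Gaussian Images of Convex Bodies:\\ Spectral Gap and Thin Shell for a Typical Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $K\subset\R^d$ be the unit ball of a norm and let $X$ be an $n\times d$ Gaussian matrix. The body $XK$ consists of the responses that the minimum-norm interpolator fits at unit cost. We determine the Poincar\'e constant of $XK$ for every norm and all large $n\le d$. With probability $1-\eps$, and up to factors depending only on $\eps$, it equals that of a Gaussian image of an associated quadratic form. If $K$ has enough symmetries, it is of the order of the average eigenvalue of the covariance of $XK$, which is the least possible. For the symmetric Gaussian polytope with $d\ge 2n$, we show that the Poincar\'e constant has order $\log(d/n)/n$ and that the relative thin-shell width has order $1/(\sqrt n\log(d/n))+1/n$. This answers, with probability arbitrarily close to one, the two open problems of Kur and Pathak. One ingredient is a sharp inequality: among convex sets with a given $n$-th intrinsic volume, the $n$-dimensional ones maximize every convex functional of the volume of a random $n$-dimensional projection.
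\end{abstract}

\section{Introduction}
Let $K\subset\R^d$ be an origin-symmetric convex body. Let $X$ be an $n\times d$ matrix, $n\le d$, with independent $N(0,1)$ entries. The cost of interpolating a response $y\in\R^n$ is
\[
\min\{\|w\|_K: Xw=y\}=\|y\|_{XK},
\]
so the study of minimum-norm interpolation leads to the random body $XK$. For basis pursuit this is the symmetric Gaussian polytope $\PN=XB_1^d$.

Kur and Pathak \cite{KP} derived the risk of basis pursuit from the distribution of mass in $\PN$. Their thin-shell and Poincar\'e estimates, like those of Fleury \cite{Fl}, are averages over $X$ in which each polytope is weighted by its volume. They asked what happens for one typical design. For $Z$ uniform in a convex body $P$, write $\Cov(P)=\Cov(Z)$ and
\[
\sigma(P)=\frac{\sqrt{\Var|Z|}}{\E|Z|},\qquad
\CP(P)=\sup_f\frac{\Var f(Z)}{\E|\nabla f(Z)|^2}.
\]
Put $L=\log(d/n)$. Their Open Problem~1 asks whether $\sigma(\PN)\lesssim 1/(\sqrt nL)$ with at least constant probability. Their Open Problem~2 asks whether $\CP(\PN)\lesssim L/n$ with high probability. (They take the supremum of $\Var f(Z)$ over $1$-Lipschitz $f$. That quantity lies between $\|\Cov(P)\|$ and $\CP(P)$, so our results apply to it as well.)

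\subsection{Earlier work}
\paragraph{The KLS theorem.} The Kannan--Lov\'asz--Simonovits conjecture was recently proved \cite{BKL,BK}, so $\CP(P)$ is comparable to the largest eigenvalue of $\Cov(P)$. This does not settle either problem. The first asks for a shell thinner, by a factor $L$, than the universal bound for isotropic bodies. The second becomes the assertion that $\Cov(\PN)$ has no large outlying eigenvalue.

\paragraph{Gaussian polytopes.} The estimates of \cite{KK,KP} control the trace and the determinant of $\Cov(\PN)$, which do not detect one outlier. Fleury's inequality \cite{Fl} concerns a test function chosen before $X$. Bobkov's bound $\CP\lesssim(\Var|Z|^2)^{1/2}$ \cite{Bob} cannot give less than $n^{-1/2}$ here, even with the optimal thin-shell estimate.

\paragraph{General bodies.} Paouris, Pivovarov and Valettas \cite{PPV1,PPV2} studied the volumes of random projections and Gaussian images. Their two-sided concentration theorem in \cite{PPV1} applies when $n$ is below a parameter of the body, a range in which the projection is nearly round in volume. We make no restriction of this kind.

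\subsection{Summary of contributions}
\begin{enumerate}[label=(\roman*)]
\item Theorem~\ref{T:gap} gives the order of $\CP(XK)$ for every norm, in any position.
\item Corollary~\ref{C:sym} shows that $\Cov(XK)$ has no large outlier when $K$ has enough symmetries. Corollary~\ref{C:poly} applies this to Open Problem~2.
\item Theorem~\ref{T:shell} gives the order of $\sigma(\PN)$ and answers Open Problem~1.
\item Theorem~\ref{T:cx} is a sharp comparison for the law of $|XK|$. It lets us remove the volume weighting in Theorem~\ref{T:shell}.
\end{enumerate}

\section{Main results}
\paragraph{Notation.} We write $|\cdot|$ for volume and for Euclidean length, and $\|\cdot\|$ and $\|\cdot\|_\HS$ for the operator and Hilbert--Schmidt norms. The $k$-th intrinsic volume is $V_k$, and $P_E$ is the orthogonal projection onto $E$. The rows of $X$ are $g_1,\dots,g_n$, and $X_r$ is the matrix of the first $r$ rows. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, are absolute. A subscript $\eps$ allows dependence on $\eps$ and nothing else.

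\subsection{On the spectral gap of a Gaussian image}
If $K$ is an ellipsoid, then $\Cov(XK)=X\Sigma X^\T$ for a fixed matrix $\Sigma$. For general $K$ and $n\ge2$ we define $\Sigma=\Sigma_n(K)$ by least squares. It is the unique $d\times d$ matrix minimizing
\begin{equation}\label{E:Sigma}
\E\Big[\,|XK|\,\big(\Cov(XK)_{12}-\ip{g_1}{\Sigma g_2}\big)^2\Big].
\end{equation}
Exchanging $g_1$ and $g_2$ shows that $\Sigma$ is symmetric. For $r\le n$ set
\[
\lambda_r=\big(\E\|X_r\Sigma X_r^\T\|^2\big)^{1/2}.
\]

\begin{theorem}\label{T:gap}
For every $\eps>0$ there is $n_\eps$ with the following property. If $n_\eps\le n\le d$ and $K\subset\R^d$ is a symmetric convex body, then with probability at least $1-\eps$,
\[
\CP(XK)\asymp\|\Cov(XK)\|\asymp_\eps\lambda_n .
\]
\end{theorem}

\begin{remark}
Standard estimates for Gaussian quadratic forms give $\lambda_n\asymp|\tr\Sigma|+\sqrt n\|\Sigma\|_\HS+n\|\Sigma\|$. We will not need this.
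\end{remark}

Say that $K$ has \emph{enough symmetries} if every symmetric matrix commuting with all orthogonal symmetries of $K$ is scalar. Examples are the unit balls of the $\ell_p$, top-$k$ and Schatten norms. Let
\[
v_n(K)=\frac{\E\int_{XK}|z|^2\,dz}{n\,\E|XK|}.
\]

\begin{corollary}\label{C:sym}
If $K$ has enough symmetries and $n_\eps\le n\le d$, then with probability at least $1-\eps$,
\[
\CP(XK)\asymp_\eps\tfrac1n\tr\Cov(XK)\asymp_\eps v_n(K).
\]
\end{corollary}

Every body in $\R^n$ satisfies $\CP\ge\frac1n\tr\Cov$. So $XK$ has, up to a constant, the same spectral gap as a Euclidean ball with the same second moment, even when $n$ is far above the Dvoretzky dimension.

\subsection{On the symmetric Gaussian polytope}
\begin{corollary}\label{C:poly}
If $n\ge n_\eps$ and $d\ge2n$, then $\CP(\PN)\asymp_\eps L/n$ with probability at least $1-\eps$.
\end{corollary}

\begin{theorem}\label{T:shell}
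If $n\ge n_\eps$ and $d\ge2n$, then with probability at least $1-\eps$,
\[
\sigma(\PN)\asymp_\eps\frac1{\sqrt n\,L}+\frac1n .
\]
\end{theorem}

Thus the bound in Open Problem~1 holds, and is sharp, when $L\lesssim\sqrt n$. This includes the range $d\le\exp(n^c)$, $c<1/6$, of \cite{KP}. The bound is false when $L\gg\sqrt n$.

\subsection{On the volume of a random projection}
\begin{theorem}\label{T:cx}
Let $K\subset\R^d$ be compact and convex, and let $E$ be a uniformly random $n$-dimensional subspace. Let $K_0\subset\R^d$ be a compact convex subset of an $n$-dimensional subspace, with $|K_0|=V_n(K)$. For every continuous convex $\varphi:[0,\infty)\to\R$,
\[
\E\varphi(|P_EK|)\le\E\varphi(|P_EK_0|),\qquad
\E\varphi(|XK|)\le\E\varphi\big(V_n(K)\,|\det G|\big),
\]
where $G$ is an $n\times n$ standard Gaussian matrix.
\end{theorem}

For $n=1$ the Gaussian statement follows from the S-inequality of Lata\l a and Oleszkiewicz \cite{LO}. Our proof is different.

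\section{On the proof of Theorem \ref{T:gap}}
An outlier of $\Cov(XK)$ remains visible in the first $r=\delta n$ coordinates. Their joint density is proportional to the volume of the image of the fibre
\[
K_y=\{w\in K:X_rw=y\},\qquad y\in\R^r,
\]
under the last $n-r$ rows. By Kubota's formula, averaging this volume over those rows gives a multiple of $V_{n-r}(K_y)$. Let $\rho_r$ be the probability density proportional to $V_{n-r}(K_y)$, and put $F_r=\E[\,|XK|\mid X_r]/\E|XK|$. The proof has two parts. The first computes the covariance of the partly averaged density $\rho_r$.

\begin{proposition}\label{P:first}
If $C\le r\le cn$, then
\[
\E(F_r-1)^2\le C\frac rn,\qquad
\E\big\|F_r\big(\Cov(\rho_r)-X_r\Sigma X_r^\T\big)\big\|^2\le C\frac rn\lambda_r^2 .
\]
\end{proposition}

The second shows that undoing the average changes the covariance by a bounded factor, in all directions at once.

\begin{proposition}\label{P:second}
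Let $A\subset\R^r\times\R^D$ be a symmetric convex body with fibres $A_y\subset\R^D$. Let $E\subset\R^D$ be a uniformly random subspace of dimension $k\ge1$. Define probability densities on $\R^r$ by $\rho(y)\propto V_k(A_y)$ and $\rho_E(y)\propto|P_EA_y|$. With probability at least $1-\eps$,
\[
C_\eps^{-1}\Cov(\rho)\preceq\Cov(\rho_E)\preceq C_\eps\Cov(\rho).
\]
\end{proposition}

To prove Proposition~\ref{P:second} we remove one dimension at a time. When $m$ dimensions remain to be removed, the covariance receives a nearly centred increment whose squared Hilbert--Schmidt norm is of order at most $1/m$. These bounds are not summable. The main point is that the increments cannot accumulate along one vector: their variance in any fixed direction is $O(m^{-5/4})$.

Following a covariance along a martingale of log-concave densities is an idea from Eldan's stochastic localization \cite{El}, although our martingale is a different one. Bounding a covariance through a Hilbert--Schmidt approximation, as in Proposition~\ref{P:first}, is in the spirit of \cite{EG}.

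\section{Discussion}
Our constants depend on the failure probability $\eps$. In particular, $\CP(\PN)\le\omega_nL/n$ with probability $1-o(1)$ for every $\omega_n\to\infty$, but we do not prove this with an absolute constant in place of $\omega_n$. We also do not bound the smallest eigenvalue of $\Cov(XK)$. Rotation invariance is used throughout, and non-Gaussian designs would need a different argument.

\section{Proofs}
\subsection{Preliminaries}
We use three facts about a log-concave random vector $Z$.
\begin{enumerate}[label=(F\arabic*)]
\item \cite[Thm.~1.1]{BKL} $\Var f(Z)\le C\|\Cov Z\|\,\E|\nabla f(Z)|^2$ for locally Lipschitz $f$.
\item \cite{CW} Let $p$ be a polynomial of degree at most two with values in a normed space, and let $Y=\|p(Z)\|$. Then $\|Y\|_{L^4}\le C\|Y\|_{L^1}$, and $\Pr(Y<t\|Y\|_{L^2})\le C\sqrt t$.
\item \cite{Bor,Gu,La} Let $\Phi$ be a seminorm and $M=\E\Phi(Z)$. Then $\|\Phi(Z)\|_{L^p}\le CpM$ for $p\ge1$, and $\Pr(\Phi(Z)<tM)\le Ct$.
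\end{enumerate}
If $\rho$ is centred and log-concave with covariance $Q$, then (F1) gives $\Var_\rho\ip{By}{y}\le C\|Q\|^2\|B\|_\HS^2$. By duality,
\begin{equation}\label{E:bessel}
\Big\|\int(yy^\T-Q)\,\phi(y)\,d\rho\Big\|_\HS\le C\|Q\|\,\|\phi\|_{L^2(\rho)} .
\end{equation}

Let $A\subset\R^j$ be a polytope with $V_k(A)>0$, and let $m=j-k\ge1$. Choose a $k$-face $F$ with probability proportional to $|F|$ times its external angle. Let $N$ be the $m$-dimensional subspace normal to $F$, and let $\xi\in N$ be a uniform unit vector in the normal cone of $F$. Denote the law of $(\xi,N)$ by $\mu_A$. The law of $\xi$ is the normalized $k$-th area measure. It extends by weak continuity to all compact convex sets with $V_k>0$, and we denote it by $\mu_A$ too. The projection formula \cite[\S4.2, \S5.3]{Sch} says that for unit $u$,
\begin{equation}\label{E:proj}
V_k(P_{u^\perp}A)=V_k(A)\,\Phi_A(u),\qquad \Phi_A(u):=c_m\int|\ip u\xi|\,d\mu_A .
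\end{equation}
Testing on a $k$-dimensional $A$, for which $\Phi_A(u)=|P_Nu|$, shows that $c_m=1/\E|\theta_1|$ with $\theta$ uniform on $S^{m-1}$.

\begin{lemma}\label{L:balance}
Let $A$ be a polytope of dimension $j$ or $k$, and let $m\ge2$. For $f\in C^2(\R)$ and $u\in\R^j$, writing $t=\ip u\xi$,
\begin{equation}\label{E:balance}
\int\big[(|P_Nu|^2-t^2)f''(t)-(m-1)tf'(t)\big]\,d\mu_A=0 .
\end{equation}
Consequently, for every convex body $A$, every $m\ge1$ and every unit $u$,
\begin{equation}\label{E:mom}
\int\ip u\xi^2d\mu_A\le\frac1m,\qquad\int\ip u\xi^4d\mu_A\le\frac3{m^2}.
\end{equation}
\end{lemma}
\begin{proof}
The integrand is the Laplacian of $\xi\mapsto f(\ip u\xi)$ on the unit sphere of $N$. Apply the divergence theorem on each normal cone. If $\dim A=k$ there is no boundary. Otherwise the boundary pieces of the cone of $F$ are the normal cones of the $(k+1)$-faces $F'\supset F$. The outer conormal there is $-\nu_{F,F'}$, where $\nu_{F,F'}$ is the outer unit normal of $F$ within $F'$. For each $F'$ the boundary terms cancel, by Minkowski's relation $\sum_{F\subset F'}|F|\nu_{F,F'}=0$.

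For \eqref{E:mom}, take $f=t^2$ and $f=t^4$, use $|P_Nu|\le1$, and approximate by polytopes. The case $m=1$ is trivial.
\end{proof}

\begin{lemma}\label{L:row}
Let $A$ be compact and convex with $V_m(A)>0$. Let $\ell(g)$ be the expected volume of the image of $A$ under the matrix with first row $g$ and $m-1$ further Gaussian rows, normalized so that $\E\ell(g)=1$ for Gaussian $g$. Then $\E|\ell(g)-1|^p\le Cm^{-p/2}$ for $2\le p\le4$.
\end{lemma}
\begin{proof}
The volume of the image is a seminorm of the first row $g$, being an integral of widths of fibres in direction $g$. Fix a unit vector $v$, and let $B$ be a Gaussian matrix with $m$ rows. After rotating the rows we may assume that $Bv=\chi_me_1$, independently of $BP_{v^\perp}$. The first row is then $\chi_mv$ plus an independent centred vector, which we discard by Jensen's inequality. Adding multiples of the row $v$ to the other rows preserves volume, so their missing components along $v$ can be restored. Hence $1\ge\ell(v)\,\E\chi_m$. So $\ell$ is $\sqrt{2/m}$-Lipschitz, and Gaussian concentration applies.
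\end{proof}

\subsection{Proof of Theorem \ref{T:cx}}
By continuity we may assume that $K$ is a polytope with interior. We write $U\preceq_{\rm cx}U'$ if $\E\varphi(U)\le\E\varphi(U')$ for all continuous convex $\varphi$.

\paragraph{Step I: One hyperplane.}
Let $A\subset\R^j$ be a polytope with interior, let $k=n<j$, and let $u$ be uniform on a centred sphere of any radius. We claim that
\begin{equation}\label{E:onestep}
\Phi_A(u)\preceq_{\rm cx}|P_{N_0}u|,
\end{equation}
where $N_0$ is a fixed subspace of dimension $m=j-n$. The two means agree. For $m=1$ we have $\Phi_A(u)=\int|P_Nu|\,d\mu_A$, and \eqref{E:onestep} is Jensen's inequality. Let $m\ge2$. Since the radius is arbitrary, it suffices to show that $\E(\Phi_A(u)-1)_+\le\E(|P_{N_0}u|-1)_+$.

For $t\ge0$ define the decreasing function
\[
H(t)=\int_0^1\frac{s^{m-2}\,ds}{\sqrt{1-(1-t^2)s^2}} .
\]
Then $(m-1)H(0)=c_m$. Integrating the $s$-derivative of $s^{m-1}(1-(1-t^2)s^2)^{-1/2}$ over $[0,1]$ gives $(m-1)tH-(1-t^2)H'=1$ for $t>0$. Let $f$ be even with $f'(t)=H(0)-H(t)$ for $t\ge0$. Then $f\in C^2(\R)$, $f''\ge0$, and
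\[
(1-t^2)f''(t)-(m-1)tf'(t)=1-c_m|t|\qquad(t\in\R).
\]
Integrate this at $t=\ip u\xi$ and subtract it from \eqref{E:balance}. The result is the identity
\[
\Phi_A(u)-1=\int(|P_Nu|^2-1)\,f''(\ip u\xi)\,d\mu_A .
\]
Therefore
\[
\E(\Phi_A(u)-1)_+\le\int\E\big[(|P_Nu|^2-1)_+\,f''(\ip u\xi)\big]\,d\mu_A .
\]
By rotation invariance the inner expectation does not depend on $(\xi,N)$, so the right side does not depend on $A$. For an $n$-dimensional polytope $N$ is constant, so the inequality is an equality and both sides equal $\E(|P_{N_0}u|-1)_+$. This proves \eqref{E:onestep}.

\paragraph{Step II: Iteration.}
Generate $E$ through a flag $\R^d=E_d\supset\dots\supset E_n=E$, each $E_{j-1}$ being a uniform hyperplane of $E_j$. Let $\beta_j$ be independent, and distributed as $|P_{N_0}u|$ for $u$ uniform on $S^{j-1}$. By \eqref{E:proj} and \eqref{E:onestep},
\[
V_n(P_{E_{j-1}}K)\preceq_{\rm cx}\beta_jV_n(P_{E_j}K).
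\]
Multiplication by an independent nonnegative variable preserves $\preceq_{\rm cx}$. Hence $|P_EK|\preceq_{\rm cx}V_n(K)\prod_{j>n}\beta_j$, with equality in law for $K_0$. Finally, $|XK|=\sqrt{\det XX^\T}\,|P_EK|$ with $E$ the row space of $X$, and the two factors are independent. \qed

\medskip
We record one consequence. Let $W=|XK|/\E|XK|$. Recall that $|\det G|$ is a product of independent $\chi_1,\dots,\chi_n$, and that $\log\E\chi_m^p=\frac p2\log m+\frac{p(p-2)}{4m}+O_p(m^{-2})$ for $p>-1$. By Theorem~\ref{T:cx} and monotone convergence, $\E W^{-1/6}\le Cn^{7/144}$. Thus
\begin{equation}\label{E:W}
\Pr(W<n^{-1/3})\le Cn^{-1/144}.
\end{equation}

\subsection{Proof of Proposition \ref{P:first}}
Put $F=|XK|/\E|XK|$ and $R=F\,(\Cov(XK)-X\Sigma X^\T)$. Let $R_r$ be the conditional expectation, given $X_r$, of the upper left $r\times r$ block of $R$. With $Q_r=\Cov(\rho_r)$ and $T_r=F_rQ_r$, we have
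\[
R_r=T_r-F_rX_r\Sigma X_r^\T .
\]
This is the matrix we must bound. The density $\rho_r$ is even, and it is log-concave by the Brunn--Minkowski inequality for $V_{n-r}$.

\paragraph{Step I: Symmetries.}
For invertible $U$ we have $R(UX)=|\det U|\,UR(X)U^\T$. In particular $R_r$ is $O(r)$-equivariant and $\E R$ is scalar. The normal equations of \eqref{E:Sigma} are
\begin{equation}\label{E:normal}
\E[R_{12}\,g_1g_2^\T]=0 .
\end{equation}
Replacing $g_1$ by $g_1+tg_2$ turns $R_{12}$ into $R_{12}+tR_{22}$. Differentiating the expectation at $t=0$ gives $\E R_{22}=\E[R_{12}\ip{g_1}{g_2}]=0$. Hence $\E R=0$.

\paragraph{Step II: The effect of one row.}
Condition on $X_{r-1}$. For $y\in\R^{r-1}$, let $\ell(y)$ be the function of Lemma~\ref{L:row} for the fibre over $y$, with $m=n-r+1$, evaluated at $g_r$. Put $\bar\ell=\int\ell\,d\rho_{r-1}$. Then $F_r=F_{r-1}\bar\ell$, while $\E\bar\ell=1$ and $\E\bar\ell^{\,p}\le1+C/n$ for $p=2,4$. The same holds for the earlier rows, so
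\[
\E(F_r-1)^2\le Cr/n,\qquad \E F_r^4\le C.
\]
Let $R_r'$ be the upper left $(r-1)\times(r-1)$ block of $R_r$. Then
\begin{equation}\label{E:incr}
R_r'-R_{r-1}=D+(\bar\ell-1)R_{r-1},\qquad D=F_{r-1}\int(yy^\T-Q_{r-1})(\ell-1)\,d\rho_{r-1}.
\end{equation}
By \eqref{E:bessel}, Lemma~\ref{L:row} and Jensen's inequality,
\begin{equation}\label{E:D}
\E\|D\|_\HS^2\le\frac Cn\E\|T_{r-1}\|^2\le\frac Cn\E\|T_r\|^2 .
\end{equation}

\paragraph{Step III: Two rows carry little of the variance.}
Write $R_r=R^0+\theta I$ with $\tr R^0=0$, and set $a^2=\E\|R^0\|_\HS^2$ and $b^2=\E\theta^2$. By equivariance, $a^2=(r-1)(r+2)\E(R^0_{12})^2$. We claim that
\begin{equation}\label{E:two}
\E\big(\E[R^0_{12}\mid g_1,g_2]\big)^2\le Cr^{-3}a^2 .
\end{equation}
The entry $R^0_{12}$ is odd in $g_1$ and in $g_2$, and even in the other rows. Its Hermite components of degree at most three therefore reduce to a bilinear form in $(g_1,g_2)$, which vanishes by \eqref{E:normal}. By equivariance, $R^0$ has only components of degree $q\ge4$.

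Let $\tau_q\in(\R^r)^{\otimes(q+2)}\otimes(\R^d)^{\otimes q}$ be the coefficient tensors, normalized so that $a^2=\sum_q|\tau_q|^2$. Each is invariant under $O(r)$ acting on the first $q+2$ factors. The left side of \eqref{E:two} is at most $\sum_q|P^{\otimes(q+2)}\tau_q|^2$, where $P$ projects onto the first two coordinates of $\R^r$. By invariance we may take $P$ to be a uniformly random projection of rank two. As $q+2\ge6$, the sum is then at most $\|\E P^{\otimes6}\|\,a^2$.

Realize $P$ as the projection onto the range of $J=\gamma_1\gamma_1^\T+\gamma_2\gamma_2^\T$, for independent Gaussian vectors $\gamma_i\in\R^r$. Then $J\succeq sP$, where the second eigenvalue $s$ of $J$ is independent of $P$ and $\E s^6\ge cr^6$. By Wick's formula, $\E J^{\otimes6}$ is a sum of boundedly many operators given by pairings of twelve indices. A pairing has operator norm $r^i$, where $i\le3$ is the number of pairs among the six input indices. So $\|\E P^{\otimes6}\|\le Cr^{-3}$, which proves \eqref{E:two}.

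\paragraph{Step IV: Closing the estimate.}
Apply the Efron--Stein inequality to $R^0_{12}$ in the rows $g_3,\dots,g_r$:
\[
\E(R^0_{12})^2\le Cr^{-3}a^2+r\,\E\big((R_r'-R_{r-1})_{12}\big)^2 .
\]
All off-diagonal entries in \eqref{E:incr} have the same law. By Jensen's inequality, the off-diagonal part of $R_{r-1}$ has expected squared Hilbert--Schmidt norm at most $a^2$. With \eqref{E:D} this gives
\[
a^2\le\frac Cra^2+\frac{Cr}n\big(\E\|T_r\|^2+a^2\big).
\]
Next, $\E\theta=0$ and $r\theta=\tr R_r'+(R_r)_{rr}$. The Efron--Stein inequality in all $r$ rows, with \eqref{E:incr} and \eqref{E:D}, gives
\[
b^2\le\frac2r\Big(\E\big(\tr(R_r'-R_{r-1})\big)^2+\E\|R_r\|^2\Big)
\le\frac Cn\E\|T_r\|^2+C\Big(\frac rn+\frac1r\Big)\E\|R_r\|^2 .
\]
Now $\E\|R_r\|^2\le2(a^2+b^2)$. Also $\E\|T_r\|^2\le2\E\|R_r\|^2+C\lambda_r^2$, by $\E F_r^4\le C$ and (F2). Altogether,
\[
a^2+b^2\le C\Big(\frac rn+\frac1r\Big)(a^2+b^2)+\frac{Cr}n\lambda_r^2 .
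\]
When $r$ is large and $r/n$ is small, the first term on the right is absorbed. \qed

\subsection{Proof of Proposition \ref{P:second}}
After a linear change of $y$, assume that $\Cov(\rho)=I$. Generate $E$ by a decreasing flag $(E_j)$ as above. For $0\le m\le D-k$, let $\rho^{(m)}$ be the density proportional to $V_k(P_{E_{k+m}}A_y)$, and let $Q^{(m)}$ be its covariance. These densities are even and log-concave, and they run from $\rho^{(D-k)}=\rho$ to $\rho^{(0)}=\rho_E$.

Condition on $E_j$, where $j=k+m$ and $m\ge1$. Identify $E_j$ with $\R^j$. In Steps I--IV we write $A$ for the projected body in $\R^r\times\R^j$, and $\rho,Q,\mu_y$ for $\rho^{(m)},Q^{(m)},\mu_{A_y}$. The next subspace is $g^\perp$, with $g$ standard Gaussian in $\R^j$. By \eqref{E:proj},
\[
\rho^{(m-1)}=\frac{\ell\rho}{\bar\ell},\qquad
\ell(y)=\sqrt{\frac\pi2}\int|\ip g\xi|\,d\mu_y(\xi),\qquad\bar\ell=\int\ell\,d\rho .
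\]
Hence
\[
Q^{(m-1)}-Q=\frac\Delta{\bar\ell},\qquad\Delta=\int(yy^\T-Q)(\ell-1)\,d\rho .
\]
We have $\E\ell(y)=1$, so $\E\Delta=0$. By \eqref{E:mom}, $\ell(y)$ is $Cm^{-1/2}$-Lipschitz in $g$. If $\|Q\|\le2$, then Gaussian concentration and \eqref{E:bessel} give
\begin{equation}\label{E:crude}
\E(\bar\ell-1)^4\le Cm^{-2},\qquad\E\|\Delta\|_\HS^4\le Cm^{-2}.
\end{equation}
Steps I--III prove the following stronger bound in each direction: if $\|Q\|\le2$ and $m\ge C$, then
\begin{equation}\label{E:key}
\|\E\Delta^2\|\le Cm^{-5/4}.
\end{equation}

\paragraph{Step I: A log-concave law for the normals.}
Let $\nu$ be the probability measure on pairs $(y,x)$ with density proportional to $\exp(-\frac12\operatorname{dist}(x,A_y)^2)$, the distance to an empty fibre being infinite. It is even and log-concave. Let $\zeta$ be $x$ minus its nearest point in $A_y$. This is the $x$-gradient of the potential, so $\E_\nu[\zeta\mid y]=0$.

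\begin{lemma}\label{L:mixed}
For every polynomial $f$,
\[
\Var_\nu f(y,\zeta)\le C\|\Cov_\nu(y)\|\,\E_\nu|\nabla_yf|^2+2\,\E_\nu|\nabla_\zeta f|^2 .
\]
\end{lemma}
\begin{proof}
We combine (F1) with the $L^2$ proof of the Brascamp--Lieb inequality. First let $e^{-V}$ be a smooth positive log-concave density with bounded Hessian and $D_x^2V\preceq I$. Put $\phi=f(y,\nabla_xV)$. Then $\nabla\phi=\alpha+(D^2V)\beta$, where $\alpha=(\nabla_yf,0)$ and $\beta=(0,\nabla_\zeta f)$.

Pass to linear coordinates in which the measure is isotropic. In them $|\alpha|^2\le\|\Cov(y)\|\,|\nabla_yf|^2$. The quantity $\ip{D^2V\beta}\beta$ is unchanged, and is at most $|\nabla_\zeta f|^2$. Let $\mathcal L$ be the Laplacian with drift $-\nabla V$, and let $u$ be smooth and compactly supported. Bochner's formula gives $\E\ip{D^2V\nabla u}{\nabla u}\le\E(\mathcal Lu)^2$, and (F1) gives $\E|\nabla u|^2\le C\E(\mathcal Lu)^2$. Hence
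\[
-\E\,\phi\mathcal Lu=\E\ip\alpha{\nabla u}+\E\ip{D^2V\beta}{\nabla u}
\le\Big(\sqrt{C\E|\alpha|^2}+\sqrt{\E\ip{D^2V\beta}\beta}\Big)\|\mathcal Lu\|_{L^2}.
\]
The functions $\mathcal Lu$ are dense among the mean-zero functions in $L^2$ \cite{CFM}. This proves the inequality for such $V$.

Now apply it to mollifications of
\[
V_\delta(y,x)=\min_{(y',x')\in A}\Big(\frac{|y-y'|^2}{2\delta}+\frac{|x-x'|^2}2\Big).
\]
Remove the mollification, and then let $\delta\downarrow0$. The densities converge to that of $\nu$, and $\nabla_xV_\delta\to\zeta$ almost everywhere on its support. Since $|\nabla_xV_\delta|\le|x|+\operatorname{diam}A$ and the densities have uniform Gaussian tails, dominated convergence applies.
\end{proof}

Next we compare $\nu$ with $\rho$. Put $a_i=\int V_{j-i}(A_y)\,dy$. By the local Steiner formula \cite[\S4.2]{Sch}, the law of $(y,\zeta)$ is a mixture over $i=0,\dots,j$ with weights $\pi_i\propto(2\pi)^{i/2}a_i$. In the component $i=m$, we have $y\sim\rho$ and $\zeta=\chi_m\xi$, with $\xi\sim\mu_y$ and an independent $\chi_m$. Write $\E_m$ for expectation in this component, and put
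\[
\Pi_y=\E_m[\zeta\zeta^\T\mid y]=m\int\xi\xi^\T d\mu_y .
\]
We have $|A+s(\{0\}\times B_2^j)|=\sum_i|B_2^i|a_is^i$. By the Alexandrov--Fenchel inequality, $i!\,|B_2^i|a_i$ is therefore log-concave in $i$. Equivalently, by the duplication formula, $\pi_i\Gamma(\frac{i+1}2)$ is log-concave.

Dilating all fibres by a common factor changes neither $\rho$ nor $\mu_y$, and it multiplies $\pi_i$ by an arbitrary geometric sequence. We may thus assume that $\pi_i\Gamma(\frac{i+1}2)(m/2)^{-i/2}$ is largest at $i=m$. Summing over $i$ and using Stirling's formula, we obtain
\begin{equation}\label{E:pi}
\pi_m\ge cm^{-1/2}.
\end{equation}

\paragraph{Step II: Truncation.}
The $y$-marginal of $\nu$ may have a much larger covariance than $\rho$, so we truncate it. By (F3) there is $t=C\log m$ such that $\rho(|\ip ye|>t)\le m^{-3}$ for all unit $e$. Start from $\Omega=\R^r$. As long as $\nu(\,\cdot\mid y\in\Omega)$ gives some $\ip ye$ a variance above $16t^2$, intersect $\Omega$ with the slab $|\ip ye|\le t$.

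A log-concave density on the line is bounded by the reciprocal of its standard deviation. So each such step at least halves $\nu(y\in\Omega)$, while it lowers $\rho(\Omega)$ by at most $m^{-3}$. Since $\nu(y\in\Omega)\ge\pi_m\rho(\Omega)$, the process stops after $O(\log m)$ steps by \eqref{E:pi}.

From now on $\nu$ denotes the measure conditioned on $y\in\Omega$. It is the measure associated with the symmetric body $A\cap(\Omega\times\R^j)$, so Lemma~\ref{L:mixed} applies to it. With $\Lambda=16t^2$,
\begin{equation}\label{E:trunc}
\|\Cov_\nu(y)\|\le\Lambda,\qquad\rho(\Omega^c)\le m^{-2},\qquad
\E_m[1_\Omega\,\psi]\le C\sqrt m\,\E_\nu\psi\quad\text{for }\psi(y,\zeta)\ge0 .
\end{equation}

\paragraph{Step III: Proof of \eqref{E:key}.}
Let $\Xi=\E_\nu\zeta\zeta^\T$. We apply Lemma~\ref{L:mixed} repeatedly. Linear functions of $\zeta$ give $\Xi\preceq2I$. Then, for any matrix $B$ of the appropriate size,
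\begin{equation}\label{E:quad}
\E_\nu\ip B{\zeta\zeta^\T-\Xi}^2\le C\|B\|_\HS^2,\qquad\E_\nu\ip y{B\zeta}^2\le C\Lambda\|B\|_\HS^2 .
\end{equation}
The second bound uses $\E_\nu[\zeta\mid y]=0$. Let $B_1,\dots,B_r$ be symmetric matrices with $\sum_i\|B_i\|_\HS^2=1$, and put
\[
f=\sum_iy_i\ip{B_i}{\zeta\zeta^\T-\Xi}.
\]
This function is odd, so it is centred. By \eqref{E:quad}, $\E_\nu|\nabla_yf|^2\le C$ and $\E_\nu|\nabla_\zeta f|^2\le C\Lambda$. One more application of the lemma gives $\E_\nu f^2\le C\Lambda$.

Fix a unit vector $e\in\R^r$ and put $q_i(y)=\ip yey_i-(Qe)_i$. The matrix $B=\sum_i(Qe)_iB_i$ has $\|B\|_\HS\le2$, and
\[
\sum_i\int_\Omega q_i\ip{B_i}{\Pi_y-\Xi}\,d\rho
=\E_m\Big[1_\Omega\big(\ip yef-\ip B{\zeta\zeta^\T-\Xi}\big)\Big].
\]
By Cauchy--Schwarz and \eqref{E:trunc}, the right side is at most $C(\sqrt m\,\Lambda)^{1/2}$. Taking the supremum over $(B_i)$,
\[
\sum_i\Big\|\int_\Omega q_i\,(\Pi_y-\Xi)\,d\rho\Big\|_\HS^2\le C\sqrt m\,\Lambda .
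\]
To treat $\Omega^c$, note that $\|\Pi_y\|_\HS\le\sqrt m$ by \eqref{E:mom}. Also, \eqref{E:trunc} and \eqref{E:quad} show that $\Xi$ is within $Cm^{1/4}$, in Hilbert--Schmidt norm, of the $\rho$-average of $\Pi_y$ over $\Omega$. So $\|\Pi_y-\Xi\|_\HS^2\le Cm$. By \eqref{E:bessel}, applied to each entry of $1_{\Omega^c}(\Pi_y-\Xi)$, the corresponding sum over $\Omega^c$ is at most $Cm\rho(\Omega^c)\le C$. Since $\int q_i\,d\rho=0$, we conclude that
\begin{equation}\label{E:cubic}
\sum_i\Big\|\int q_i\,\Pi_y\,d\rho\Big\|_\HS^2\le C\sqrt m\log^2m .
\end{equation}

Finally, write $\sqrt{\pi/2}\,|s|=1+\frac12(s^2-1)+\psi(s)$, where $\psi$ has only Hermite components of degree at least four. Then
\[
\ell(y)-1=\frac1{2m}\ip{\Pi_y}{gg^\T-I}+\ell'(y),\qquad
\E\ell'(y)^2\le C\iint\ip\xi{\xi'}^4d\mu_y\,d\mu_y\le\frac C{m^2},
\]
by \eqref{E:mom}. The first term contributes at most $Cm^{-3/2}\log^2m$ to $\E|\Delta e|^2$, by \eqref{E:cubic}. The second contributes at most $Cm^{-2}$, by \eqref{E:bessel}. This proves \eqref{E:key}.

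\paragraph{Step IV: Summing the increments.}
Fix a large $M$, and suppose that $m\ge M$ and $\|Q\|\le2$. Put $U=1_{\{\bar\ell\ge1/2\}}\Delta/\bar\ell$ and $Y=U-\E U$. We have $\E\Delta=0$ and $|1_{\{\bar\ell\ge1/2\}}/\bar\ell-1|\le2|\bar\ell-1|$. So \eqref{E:crude} and \eqref{E:key} give
\[
\|\E U\|\le Cm^{-9/8},\qquad\Pr(\bar\ell<\tfrac12)\le Cm^{-2},\qquad\E\tr Y^4\le Cm^{-2},
\]
and
\[
\|\E Y^2\|_\HS\le\big(\|\E Y^2\|\,\E\tr Y^2\big)^{1/2}\le Cm^{-9/8}.
\]
For a fixed symmetric $S$, we have $\tr SYSY\le\tr S^2Y^2$ and $2|\tr SY^3|\le\tr S^2Y^2+\tr Y^4$. Hence, if $\tr S^4\le1$,
\[
\E\tr(S+Y)^4\le\tr S^4+8\tr(S^2\E Y^2)+3\E\tr Y^4\le\tr S^4+Cm^{-9/8}.
\]
Now let $m$ decrease from $D-k$ to $M$, and let $S$ be the running sum of the matrices $Y$. Stop if $\tr S^4>4^{-4}$ or if $\bar\ell<1/2$. Until then,
\[
\|Q^{(m)}-I\|\le\tfrac14+CM^{-1/8}\le\tfrac12,
\]
so the estimates above remain valid. By Markov's inequality, the probability of stopping is at most $CM^{-1/8}$. We choose $M=M_\eps$ to make this smaller than $\eps/2$.

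\paragraph{Step V: The last $M$ steps.}
At any level $m$, Jensen's inequality gives $\E\int(\ell^2+\ell^{-1/2})\,d\rho^{(m)}\le C$. So with probability $1-\eps/2$ this integral is at most $C_\eps$ at each of the remaining steps, of which there are at most $M$. Then $\bar\ell\asymp_\eps1$. By H\"older's inequality, with $y_e=\ip ye$ and integrals against $\rho^{(m)}$,
\[
\Big(\int|y_e|^{2/3}\Big)^3\Big(\int\ell^{-1/2}\Big)^{-2}\le\int y_e^2\,\ell\le\Big(\int y_e^4\Big)^{1/2}\Big(\int\ell^2\Big)^{1/2}.
\]
By (F3), these moments of $y_e$ are comparable. So each remaining step changes every directional variance by a factor bounded in terms of $\eps$. \qed

\subsection{Proofs of Theorem \ref{T:gap} and Corollary \ref{C:sym}}
By (F1), $\CP(XK)\asymp\|\Cov(XK)\|$. Choose $\eta>0$ small in terms of $\eps$, then $\delta>0$ small in terms of $\eta$ and $\eps$. Put $r=\lfloor\delta n\rfloor$. By Proposition~\ref{P:first}, Markov's inequality and (F2), with probability at least $1-\eps/4$,
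\begin{equation}\label{E:approx}
\|\Cov(\rho_r)-X_r\Sigma X_r^\T\|\le\tfrac12\eta\lambda_r,\qquad
\eta\lambda_r\le\|X_r\Sigma X_r^\T\|\le\lambda_r/\eta .
\end{equation}
Condition on $X_r$, and apply Proposition~\ref{P:second} with $k=n-r$ to
\[
A=\{(X_rw,P_{\ker X_r}w):w\in K\}.
\]
Take for $E$ the span of the projections of $g_{r+1},\dots,g_n$ onto $\ker X_r$. Then $\rho_E$ is the density of the first $r$ coordinates of a uniform point of $XK$. So with probability $1-\eps/4$, the upper left $r\times r$ block $B$ of $\Cov(XK)$ is comparable to $\Cov(\rho_r)$ as a quadratic form. By \eqref{E:approx}, $\|B\|\asymp_\eps\lambda_r$.

The law of $\Cov(XK)$ is invariant under orthogonal conjugation. Its top eigenvector may therefore be taken uniform on the sphere. With probability $1-Ce^{-cr}$ the first $r$ coordinates of this vector have squared length at least $r/(2n)$, and then
\[
\|B\|\le\|\Cov(XK)\|\le\frac{2n}r\|B\| .
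\]
Finally, $\lambda_r\le\lambda_n\le C(n/r)^2\lambda_r$. The upper bound follows by cutting $X\Sigma X^\T$ into blocks of side at most $r/2$, each of which lies in an $r\times r$ principal submatrix. This proves Theorem~\ref{T:gap}.

Suppose that $K$ has enough symmetries. By uniqueness, $\Sigma$ commutes with them, so $\Sigma=sI$. Since $|XK|$ is homogeneous of degree $n$ in $X$, we have $\E[F\|X\|_\HS^2]=n(d+1)$. Thus $\E\tr R=0$ gives $s=v_n(K)/(d+1)$, and $\lambda_r\asymp\lambda_n\asymp v_n(K)$. Also, $X_rX_r^\T\succeq\frac d4I$ with probability $1-e^{-cd}$. Then \eqref{E:approx} gives $\Cov(\rho_r)\succeq c\,v_n(K)I$. Hence $\tr\Cov(XK)\ge\tr B\ge c_\eps n\,v_n(K)$. The reverse bound follows from the theorem. \qed

\subsection{Proofs of Theorem \ref{T:shell} and Corollary \ref{C:poly}}
\paragraph{Step I: The two laws.}
Let $\bP$ be the law of $\PN$ together with a facet, chosen with probability proportional to the volume of its cone. Let $\bQ=W\,\bP$, where $W=|\PN|/\E|\PN|$. This is the volume-weighted law of \cite{Fl,KP}. The affine Blaschke--Petkantschin formula describes it as follows \cite{Fl}.

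Let $\Psi(h)=\sqrt{2/\pi}\int_0^he^{-s^2/2}ds$ for $h\in\R$, and let $\mathbf 1=(1,\dots,1)\in\R^n$. Up to a rotation of $\R^n$ and a signed permutation of the columns, the facet is spanned by the first $n$ columns of
\[
X=\begin{pmatrix}h\mathbf 1^\T&x_{n+1},\dots,x_d\\ b\,e_1\mathbf 1^\T+Y&\Gamma\end{pmatrix},
\qquad x_i=\Psi^{-1}(U_i\Psi(h)).
\]
Under $\bQ$ the following variables are independent:
\begin{itemize}
\item $h>0$, with density proportional to $h\,\Psi(h)^{d-n}e^{-nh^2/2}$;
\item $b>0$, with $nb^2\sim\chi^2_{n-1}$;
\item the $U_i$, uniform on $[-1,1]$, and the standard Gaussian matrix $\Gamma$;
\item the $(n-1)\times n$ matrix $Y$, whose law is that of Gaussian rows in $\mathbf 1^\perp$ reweighted by $\det YY^\T$.
\end{itemize}
Put $\omega=(U,Y,\Gamma)$. We regard $W=W(h,b,\omega)$ and $\bP=W^{-1}\bQ$ as defined on these variables. By \eqref{E:W}, every event $\mathcal E$ satisfies
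\begin{equation}\label{E:transfer}
\bP(\mathcal E)\le n^{1/3}\bQ(\mathcal E)+o(1).
\end{equation}
Here and below, $o(1)$ is uniform in $d\ge2n$.

Let $V(h)=nh^2/2-(d-n)\log\Psi(h)$ and $\varrho=\Psi'/\Psi$. The function $V$ is convex, and its minimizer $t$ solves $(d-n)\varrho(t)=nt$. So $t\ge1/2$ and $t^2\asymp L$. For $|h-t|\le1/(8t)$ we have $\varrho(h)\asymp\varrho(t)\le t$, whence $V''=n+(d-n)(\varrho^2+h\varrho)\asymp nt^2$. By convexity, and by the $\chi^2$ tail bound,
\begin{equation}\label{E:tails}
\bQ\Big(|h-t|>\frac s{t\sqrt n}\Big)+\bQ\Big(|b-1|>\frac s{\sqrt n}\Big)\le Ce^{-cs}\qquad(s>0).
\end{equation}
The matrix $YY^\T$ is Wishart with $n+1$ degrees of freedom. Hence, with $\bQ$-probability $1-Ce^{-cn}$,
\begin{equation}\label{E:Y}
\|Y\|\le3\sqrt n,\qquad\big|\|Y\|_\HS^2-n^2\big|\le n^{3/2}.
\end{equation}

A uniform point of the cone over the facet is $Z=\vartheta z$. Here $\vartheta$ has density $n\vartheta^{n-1}$ on $[0,1]$, and $z$ is the image of a uniform point $w$ of the standard simplex, both independent of $X$. We have $\Cov(w)=P_{\mathbf 1^\perp}/(n(n+1))$ and
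\begin{equation}\label{E:pyth}
|z|^2=h^2+b^2+2b\ip{e_1}{Yw}+|Yw|^2 .
\end{equation}
Thus $v_n(B_1^d)=\E_\bQ|Z|^2/n\asymp L/n$, and Corollary~\ref{C:poly} follows from Corollary~\ref{C:sym}.

\paragraph{Step II: The volume is insensitive to $h$ and $b$.}
Adjoin an independent pair $(h',b')$, having the $\bQ$-law of $(h,b)$. We claim that
\begin{equation}\label{E:insens}
\bQ\big(W(h',b',\omega)>4W(h,b,\omega)\big)\le Cn^{-1/2}\log^3n .
\end{equation}
Put $\eta=n^{-1/2}\log^2n$. By \eqref{E:tails} we may assume that $|h'/h-1|\le\eta$ and $|b'/b-1|\le\eta$. We change one parameter at a time.

\emph{Changing $h$.} Condition on everything except $U$. The volume is a seminorm $\Phi$ of the first row $x$, and $x$ is log-concave. Let $M=\E\Phi(x)$, and let $x'$ be the row obtained with $h'$.

The function $s\mapsto\log\Psi(e^s)$ is increasing and concave. So $x_i'/x_i$ lies between $1$ and $h'/h$, and it depends on $U_i$ only through $|U_i|$. The signs of the $U_i$ are independent and symmetric. The contraction principle, Jensen's inequality and (F3) therefore give
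\[
\|\Phi(x'-x)\|_{L^p}\le\eta\big(\Phi(h\mathbf 1,0)+\|\Phi(0,x_{n+1},\dots,x_d)\|_{L^p}\big)\le Cp\eta M .
\]
Taking $p=\log n$, we get $\Phi(x'-x)\le C\eta M\log n$ outside probability $1/n$. By the small-ball bound in (F3), $\Phi(x')\le2\Phi(x)$ outside probability $C\eta\log n$.

\emph{Changing $b$.} Keep $h'$, and condition on everything except the first rows of $Y$ and $\Gamma$. The second row of $X$ is $\bar x=b(\mathbf 1,0)+g$. Here $g$ has density $\ip g\theta^2$, for some unit vector $\theta$, with respect to the standard Gaussian measure $\gamma$ on $(\mathbf 1,0)^\perp$. Let $\Phi$ now be the volume as a seminorm of this row, and let $M=\E_\gamma\Phi(\bar x)$.

By Jensen's inequality $\Phi(b\mathbf 1,0)\le M$. So replacing $b$ by $b'$ raises $\Phi$ by at most $\eta M$. By (F3), $\gamma(\Phi(\bar x)<\eta M)\le C\eta$. Under the weight $\ip g\theta^2$ this event has probability at most $C\eta\log n$. This proves \eqref{E:insens}.

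\paragraph{Step III: Removing the weight.}
By \eqref{E:transfer}, the event in \eqref{E:insens} has $\bP$-probability $o(1)$. Under $\bQ$, the pair $(h,b)$ is independent of $(h',b',\omega)$, and $\E_\bQ W^{-1}=1$. So for every Borel set $B$,
\[
\bP\big((h,b)\in B\big)\le\E_\bQ\Big[1_B(h,b)\,\frac4{W(h',b',\omega)}\Big]+o(1)
=4\,\bQ\big((h,b)\in B\big)+o(1).
\]
Thus \eqref{E:tails} holds under $\bP$, up to a factor $4$ and an additive $o(1)$. By \eqref{E:transfer}, the event \eqref{E:Y} has $\bP$-probability $1-o(1)$. On that event, using (F1) for the simplex,
\[
\E_w|Yw|^2=1+O(n^{-1/2}),\qquad\Var_w|Yw|^2\le\frac Cn,\qquad\E_w\ip{e_1}{Yw}^2\le\frac Cn .
\]
Put $\kappa=t^2+2\asymp L$ and $\bar\sigma=1/(\sqrt nL)+1/n$. Combining these bounds with \eqref{E:pyth} and $\E(1-\vartheta^2)\le2/n$, we get
\[
\bP\big(\big||Z|^2-\kappa\big|>C_\eps\bar\sigma\kappa\big)\le\eps/4
\]
for $n\ge n_\eps$. Under $\bP$, the point $Z$ is uniform in $\PN$ given the polytope. So with probability $1-\eps/2$, at least half of the volume of $\PN$ lies in this shell.

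Fix such a polytope. All remaining expectations are over $Z$. By (F2), $\||Z|^2-\kappa\|_{L^2}\le C_\eps\bar\sigma\kappa$. Hence $\||Z|-\sqrt\kappa\|_{L^2}\le C_\eps\bar\sigma\sqrt\kappa$, and $\E|Z|\asymp\sqrt\kappa$ for large $n$. This gives $\sigma(\PN)\le C_\eps\bar\sigma$.

\paragraph{Step IV: The lower bound.}
Since $\vartheta$ and $z$ are independent,
\[
\Var|Z|^2\ge\max\big\{\Var(\vartheta^2)\,(\E|z|^2)^2,\ (\E\vartheta^2)^2\,\Var|z|^2\big\}.
\]
The first term is at least $c\kappa^2/n^2$. For the second, average $|z|^2$ over the permutations of the coordinates of $w$. On a given facet the result is a constant plus $\frac1{n-1}\|Y\|_\HS^2\,|w|^2$. A direct computation gives
\[
\Var|w|^2=\frac{4(n-1)}{(n+1)^2(n+2)(n+3)} .
\]
So $|z|^2$ has variance at least $c/n$ on every facet satisfying \eqref{E:Y}. With probability $1-o(1)$, the cones over these facets carry half of the volume. Therefore $(\Var|Z|^2)^{1/2}\ge c\bar\sigma\kappa$.

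Finally, let $\bar z=\E|Z|$. By (F2) and Cauchy--Schwarz,
\[
(\Var|Z|^2)^{1/2}\le C\,\E\big||Z|^2-\bar z^2\big|\le C\sqrt\kappa\,(\Var|Z|)^{1/2}.
\]
Hence $\sigma(\PN)\ge c\bar\sigma$. \qed

\end{document}
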